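\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\TT}{\mathbf{T}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ht}{\widehat{H}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
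\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Cuts and derivations]{Cuts of selfinjective quivers with potential and derivations of 2-representation-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herschend and Iyama proved that the truncated Jacobian algebras of a selfinjective quiver with potential (QP) are derived equivalent if the QP is fully compatible and has enough cuts.
We remove both hypotheses for connected reduced QPs in characteristic zero, except when the Nakayama permutation is the identity, or is an involution and a certain numerical invariant is an odd integer.
With the same exceptions, we show that a connected 2-representation-finite algebra has no outer derivations, is fractionally Calabi-Yau, and is determined up to derived equivalence by its ungraded 3-preprojective algebra.
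Without exception, we show that the identity component of its outer automorphism group is a torus.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A finite dimensional algebra of global dimension at most two is 2-representation-finite if it has a cluster tilting module.
By the structure theorem of Herschend and Iyama \cite{HI1}, the basic algebras of this kind are the truncated Jacobian algebras $\P(Q,W)_C$ given by selfinjective quivers with potential (QPs) $(Q,W)$ and their cuts $C$.
One QP usually has many cuts, and one would like the derived category of $\P(Q,W)_C$ to be independent of $C$.

This is proved in \cite[Theorem 7.8]{HI1} under two hypotheses: the QP is \emph{fully compatible}, and it has \emph{enough cuts}.
They have been checked for special families, for instance those of type A \cite{IO1} and those given by Postnikov diagrams \cite{P}.
They do not always hold, since together they force the quiver of $\P(Q,W)_C$ to be acyclic, whereas Tomonaga \cite{T} found a 2-representation-finite algebra with an oriented cycle.
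By a criterion of Amiot and Oppermann \cite{AO}, full compatibility alone is enough for derived equivalence.
So the real problem is to prove full compatibility.
The sufficient condition in \cite[Section 8]{HI1} is that a CW complex attached to the QP is simply connected.
In this paper we deduce full compatibility from selfinjectivity, with no topological assumption.

We work in characteristic zero.
For a connected 2-representation-finite algebra $A$, let $\sigma$ be the Nakayama permutation of its 3-preprojective algebra $\Pi_3(A)$.
Let $h$ be the number of indecomposable summands of the basic cluster tilting $A$-module divided by the number of simple $A$-modules.
We call $A$ \emph{exceptional} if $\sigma=\id$, or if $\sigma$ has order two and $h$ is an odd integer.

Our first main result (Theorem \ref{cuts}) says that a connected reduced selfinjective QP with a non-exceptional truncated Jacobian algebra is fully compatible, and that all its truncated Jacobian algebras are derived equivalent.
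In particular this holds whenever $\sigma^2\neq\id$.
More generally, a non-exceptional $A$ is derived equivalent to every basic 2-representation-finite algebra whose 3-preprojective algebra is isomorphic to $\Pi_3(A)$ as an ungraded algebra (Theorem \ref{ungraded}).

Two incompatible cuts give an outer derivation of $A$.
Our second main result (Theorem \ref{vanishing}) says that $\HH^1(A)=0$ if $A$ is not exceptional.
It follows that $A$ is fractionally Calabi-Yau (Corollary \ref{fCY}).
Previously this was known in general only up to a twist by an automorphism \cite{HI2}, and whether the twist has finite order is asked in \cite{HI2,CDIM}.
Our third main result (Theorem \ref{nilpotent}) has no exceptions: the identity component of $\Out(A)$ is always a torus.

The proofs use reduction modulo a prime $p$.
The Hochschild homology of a bimodule is related to that of its $p$-th tensor power by Tate cohomology.
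This is due to Lipshitz and Treumann \cite{LT} for $p=2$ and to Lawson \cite{L} in general, and is close to Kaledin's work \cite{K}.
In Section \ref{powers} we prove the version that we need, which keeps track of parity and of a grading.
We apply it to the inverse $\Theta$ of the shifted Serre bimodule.
The powers of $\Theta$ are periodic modulo $p$, so a chain of inequalities becomes a chain of equalities, as in the work of Pink and Roessler \cite{PR} on line bundles.
An outer derivation given by a grading then produces a non-zero class for $\Theta^p$, and a suitable congruence condition on $p$ leaves no room for that class.

We have not been able to treat gradings of exceptional algebras, so the statement with no hypothesis at all remains open. See Section \ref{remarks}.

\medskip\noindent{\bf Conventions }
The field $K$ is algebraically closed of characteristic zero, and $D=\Hom_K(-,K)$.
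Modules are right modules, and an arrow $i\to j$ lies in $e_iAe_j$.
We write $A^e$ for the enveloping algebra and $H_r=H^{-r}$.
For a bimodule $M$ and an automorphism $g$, we write $M_g$ for $M$ with right action twisted by $g$.
Tensor products of bimodule complexes are derived, and $M^n$ is the $n$-th tensor power.
The symbol $\dim\HH_*$ means total dimension.

\section{Preliminaries}

\subsection{Selfinjective QPs and cuts}
We use the terminology of \cite{HI1}.
A QP $(Q,W)$ is \emph{reduced} if all cycles in $W$ have length at least three, and \emph{selfinjective} if its Jacobian algebra $\P(Q,W)$ is finite dimensional and selfinjective.
A subset $C\subset Q_1$ defines a grading $g_C$ in which the arrows in $C$ have degree $1$ and the others have degree $0$.
It is a \emph{cut} if $W$ is homogeneous of degree $1$. Then $\P(Q,W)_C$ denotes the degree $0$ part of $\P(Q,W)$, and $Q_C$ denotes $Q$ with $C$ removed.
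Two cuts are \emph{compatible} if they give the same degree to each cyclic walk.
The QP is \emph{fully compatible} if any two cuts are compatible, and has \emph{enough cuts} if each arrow lies in a cut.

\begin{proposition}\label{structure}\cite[Section 3]{HI1}
Let $(Q,W)$ be a reduced selfinjective QP with a cut $C$. Put $\Lambda=\P(Q,W)$, graded by $g_C$, and $A=\P(Q,W)_C$.
\begin{itemize}
\item[(a)] $A$ is 2-representation-finite with quiver $Q_C$ and minimal relations $\partial_cW$ for $c\in C$, and $\Pi_3(A)\simeq\Lambda$. Every basic 2-representation-finite algebra arises in this way.
\item[(b)] Every arrow of $Q$ occurs in $W$.
\item[(c)] The minimal graded projective resolution of the simple $\Lambda$-module $S_i$ begins with $F^3\to F^2\to F^1\to F^0$, where $F^3\simeq e_i\Lambda$ is generated in degree $1$, and the components of $F^3\to F^2$ are the arrows ending at $i$. Its degree $0$ part is the minimal projective resolution of $S_i$ over $A$.
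\end{itemize}
\end{proposition}

\begin{theorem}\label{HItheorem}\cite[Theorem 7.8]{HI1}
If a selfinjective QP is fully compatible and has enough cuts, then its truncated Jacobian algebras are related by iterated 2-APR tilting.
\end{theorem}

From now on $Q$, $W$, $C$, $\Lambda$ and $A$ are as in Proposition \ref{structure}, and $Q$ is connected with at least one arrow.
By (b), $Q_C$ is connected too.
We denote by $J$ the radical of $A$, by $E$ the span of the idempotents $e_i$, and by $\Aut_E(A)$ the group of automorphisms fixing each $e_i$.

\subsection{The cluster tilting subcategory}
Let $\nu$ be the Serre functor of $\DD=\DD^{\rm b}(\operatorname{mod}A)$. Put
\[\Theta:=\mathbf{R}\!\Hom_{A^e}(A,A^e)[2],\qquad\theta:=-\otimes_A\Theta\simeq\nu^{-1}[2],\qquad\U:=\add\{\theta^nA\mid n\in\Z\}.\]

\begin{proposition}\label{U}
\begin{itemize}
\item[(a)] \cite{I,IO2} $\U$ is a cluster tilting subcategory of $\DD$ and $\U[2]=\U$. In particular $\Hom(\U,\U[r])=0$ for odd $r$.
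\item[(b)] \cite{IO2} The set $\ind\U$ of indecomposables consists of the pairwise non-isomorphic objects $\theta^ne_iA$, and $\Hom(\theta^ne_jA,\theta^{n'}e_iA)=e_i\Lambda_{n'-n}e_j$.
\item[(c)] \cite[Theorem 3.10]{IY} For $X\in\ind\U$ there are triangles
\[X\to U_1\to Z\to X[1]\quad\mbox{and}\quad Z\to U_0\to\theta X\to Z[1],\]
where $X\to U_1$ and $U_0\to\theta X$ are minimal left and right almost split in $\U$.
\end{itemize}
\end{proposition}

Thus the irreducible morphisms in $\U$ are given by the arrows of $Q$. Moreover
\[e_iA[2]\simeq\theta^{h_i}e_{\sigma i}A\]
for a permutation $\sigma$ of $Q_0$ and integers $h_i\ge1$.
Here $\sigma$ is the Nakayama permutation of $\Lambda$, and $\sum_ih_i$ is the number of indecomposable summands of the basic cluster tilting $A$-module \cite{HI2,IO2}.

\begin{definition}
Let $m$ be the order of $\sigma$ and $h$ the average of the $h_i$.
We say that $A$ is \emph{exceptional} if $m=1$, or if $m=2$ and $h$ is an odd integer.
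\end{definition}

We have $h>1$, since otherwise $A$ would be selfinjective and hence semisimple.
The next lemma is the twisted Calabi-Yau property of \cite{HI2}.

\begin{lemma}\label{period}
The number $a:=mh$ is an integer, and $\Theta^a\simeq A_\varphi[2m]$ for some $\varphi\in\Aut_E(A)$.
\end{lemma}

\begin{proof}
We have $e_iA[2m]\simeq\theta^{a_i}e_iA$, where $a_i=h_i+\cdots+h_{\sigma^{m-1}i}$.
If $\Hom(e_iA,e_jA)\neq0$, then applying powers of $\theta^{-a_i}[2m]$ gives $\Hom(e_iA,\theta^{n(a_j-a_i)}e_jA)\neq0$ for all $n\in\Z$. Hence $a_i=a_j$.
By connectedness all $a_i$ are equal to their average $mh$.
So $\Theta^a[-2m]$ is an invertible bimodule $M$ with $e_iM\simeq e_iA$ for all $i$, and such a bimodule has the stated form.
\end{proof}

\subsection{Hochschild homology}
The bimodule $A$ has projective dimension two. The terms of its minimal projective resolution are sums of bimodules $Ae_i\otimes e_jA$, indexed by the vertices $i=j$, the arrows $i\to j$ of $Q_C$ and the arrows $j\to i$ in $C$ respectively \cite{H}.
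Let $I$ be the set of these pairs $(i,j)$.

We also use the truncated bar resolution
\[\Xi:=(\Omega\to A\otimes_EA\otimes_EA\to A\otimes_EA),\]
where $\Omega$ is the kernel of the last map, and the complex $P:=\Hom_{A^e}(\Xi,A^e)[2]$ representing $\Theta$.
Both are complexes of finitely generated projective bimodules on which $\Aut_E(A)$ acts.
In particular they inherit any grading of $A$ in which $E$ has degree $0$.
For a bimodule complex $M$ there is a natural isomorphism
\begin{equation}\label{duality}
\HH_j(A,M\otimes_A\Theta)\simeq\Ext^{2-j}_{A^e}(A,M).
\end{equation}

\section{Heights}
In this section we average the grading of $\Lambda$ over the Nakayama permutation.
This locates the Hochschild homology of the powers of $\Theta$.

\begin{lemma}\label{height}
There is a function $t:\ind\U\to\mathbf{Q}$ with the following properties.
\begin{itemize}
\item[(a)] $t(\theta X)=t(X)+1$ and $t(X[2])=t(X)+h$.
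\item[(b)] If $\Hom(X,Y)\neq0$, then $0\le t(Y)-t(X)\le h-1$.
\item[(c)] If there is an irreducible morphism $X\to Y$ in $\U$, then $t(Y)-t(X)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t_0(\theta^ne_iA)=n$ and $t(X)=\frac1m\sum_{j=0}^{m-1}(t_0(X[2j])-jh)$.
Since $t_0(X[2m])=t_0(X)+mh$, we get (a).
The function $t_0$ satisfies (c) and the first inequality in (b). So does $t$, because $[2]$ is an autoequivalence of $\U$.
Finally $\Hom(X,Y)\neq0$ implies $\Hom(Y,\nu X)\neq0$, and $t(\nu X)=t(X)+h-1$.
\end{proof}

\begin{proposition}\label{window}
Let $n\ge1$ be an integer with $n/h\notin\Z$, and put $q=\lfloor n/h\rfloor$.
\begin{itemize}
\item[(a)] $\HH_*(A,H_r(\Theta^n))=0$ for $r\neq2q$. Hence $\HH_*(A,\Theta^n)$ is concentrated in degrees $2q$, $2q+1$ and $2q+2$.
\item[(b)] If $n-qh<1$, then $\HH_{2q+2}(A,\Theta^n)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $f_i=t(e_iA)$. Applying Lemma \ref{height} to the arrows of $Q$ gives $0\le f_i-f_j\le1$ for $(i,j)\in I$.
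Since $e_iH_r(\Theta^n)e_j=\Hom(e_jA,\theta^ne_iA[-r])$, the odd homology of $\Theta^n$ vanishes, and for all $i,j,n,r$
\begin{equation}\label{support}
e_iH_{2r}(\Theta^n)e_j\neq0\ \Longrightarrow\ 0\le n+f_i-f_j-rh\le h-1.
\end{equation}

(a) The minimal resolution computes $\HH_*(A,H_{2r}(\Theta^n))$ from the spaces $e_jH_{2r}(\Theta^n)e_i$ with $(i,j)\in I$.
If one of them is non-zero, then \eqref{support} gives $rh\le n\le rh+h$, so $r=q$.

(b) By \eqref{duality} the space in question is $\Ext^{-2q}_{A^e}(A,\Theta^{n-1})$.
The only terms that can contribute are $e_iH_{2q}(\Theta^{n-1})e_i$, and $e_iH_{2q+2}(\Theta^{n-1})e_j$ with $(i,j)\in I$.
They vanish by \eqref{support}, since $n-1-qh<0$ and $n-qh-h<0$.
\end{proof}

Integral heights give derived equivalences.
The following is a form of the criterion of Amiot and Oppermann \cite{AO}. We include a proof for our setting.

\begin{proposition}\label{tilting}
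Let $t':\ind\U\to\Z$ satisfy $t'(\theta X)=t'(X)+1$. Assume that $t'(Y)-t'(X)\in\{0,1\}$ for every irreducible morphism $X\to Y$ in $\U$.
Let $T$ be the direct sum of the objects $X$ with $t'(X)=0$.
If $\End(T)$ has finite global dimension, then $T$ is a tilting object of $\DD$.
\end{proposition}

\begin{proof}
As $\Lambda$ is finite dimensional, $\Hom(X,Y)\neq0$ implies $t'(X)\le t'(Y)$.
Since $\Hom(X,\nu X)\neq0$ and $X[2]=\theta\nu X$, we have $t'(X[2])>t'(X)$.
Thus for $j>0$ both $\Hom(T,T[-2j])$ and $\Hom(T,T[2j])\simeq D\Hom(\theta T[2j-2],T)$ vanish.
Odd shifts are covered by Proposition \ref{U}(a).

Since $\End(T)$ has finite global dimension, it remains to show that $Y=0$ if $\Hom(T,Y[j])=0$ for all $j$.
Suppose that $\Hom(\theta T,Y[j])\neq0$, with $j$ minimal.
Choose an indecomposable summand $X$ of $T$ and a non-zero morphism $f:\theta X\to Y[j]$ annihilated by the radical of $\End(\theta T)$.
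In Proposition \ref{U}(c) we have $U_0,U_1\in\add(T\oplus\theta T)$.
Hence $f$ vanishes on $U_0$ and factors through $Z[1]$.
But $\Hom(X[2],Y[j])=0$, and $\Hom(U_1[1],Y[j])=0$ by minimality. So $\Hom(Z[1],Y[j])=0$, a contradiction.

By induction $Y$ is orthogonal to all shifts of $\theta^nT$ for $n\ge0$.
By Lemma \ref{period} each $e_iA$ is a summand of one of these objects, so $Y=0$.
\end{proof}

\begin{corollary}\label{homogeneous}
If $h$ is an integer, then $A$ is derived equivalent to a truncated Jacobian algebra $A'$ of $(Q,W)$ with the same $m$ and $h$, for which $\Theta^h\simeq A'_\psi[2]$.
Here $\psi$ is an automorphism permuting the $e_i$ by a permutation of order $m$.
\end{corollary}

\begin{proof}
Take $t'=\lfloor t\rfloor$. The differences of $t'$ along the arrows of $Q$ lie in $\{0,1\}$ and define a cut $C'$ compatible with $C$.
Then $\End(T)=\P(Q,W)_{C'}$, so Proposition \ref{tilting} applies.
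The numbers $m$ and $h$ depend only on the actions of $\theta$ and $[2]$ on $\U$.
Finally $T[2]\simeq\theta^hT$ by Lemma \ref{height}(a), and we conclude as in Lemma \ref{period}.
\end{proof}

\section{Hochschild homology of $p$-th tensor powers}\label{powers}
This section is independent of the previous ones.
Let $k$ be a finite field of odd characteristic $p$, and $\OO$ its ring of Witt vectors.
Let $B$ be a $\Z$-graded $\OO$-algebra which is free of finite rank over $\OO$.
The degree $|b|$ in this grading is called the \emph{weight}, and a bar denotes reduction modulo $p$.

Let $L$ be one of $\OO$, $\OO[\e]$, $k$, $k[\e]$, where $\e^2=0$. Put $\mu=1+\e$, and let $\e$ act as zero on $\OO$ and $k$.
For a $B$-bimodule $M$ define
\[\tr(M;L):=(M\otimes_\OO L)\big/\big\langle by\otimes l-yb\otimes\mu^{|b|}l\big\rangle.\]
In this section a \emph{complex} $M$ of bimodules is a bounded complex of finitely generated graded projective bimodules. We put $\HH_*(M;L):=H_*\tr(M;L)$.
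For $L=k$ this is the usual Hochschild homology of $\overline M$.
For $L=k$ or $k[\e]$ it is a functor of $\overline M$ in the \emph{ungraded} derived category of $\overline B$-bimodules.

\begin{definition}
We call $M$ \emph{narrow of level $q$} if $\HH_*(M;k)$ is concentrated in degrees $2q$, $2q+1$ and $2q+2$. The same then holds for $\HH_*(M;k[\e])$.
\end{definition}

\subsection{The Tate spectral sequences}
Let $X(M;L)$ be the weight $0$ part of $\tr(M^p;L)$.
The cyclic group $C_p=\langle\gamma\rangle$ acts on it by
\[\gamma(y_1\otimes\cdots\otimes y_p)=\pm\mu^{|y_1|}\,y_2\otimes\cdots\otimes y_p\otimes y_1,\]
with the Koszul sign. This respects the defining relations, and $\gamma^p=1$ because the total weight is zero.
We write $\Ht^*$ for Tate cohomology of $C_p$, and
\[\TT:=\Ht^*(\F_p)=\F_p[u^{\pm1}]\otimes\F_p[v]/(v^2),\qquad\deg u=2,\quad\deg v=1.\]
Put $\TT_L=\TT$ if $pL=0$, and $\TT_L=\Ht^*(\Z)=\F_p[u^{\pm1}]$ otherwise.
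Tensor products with these rings are over $\F_p$.

\begin{lemma}\label{diagonal}
Let $M$ be concentrated in homological degree $0$.
Then $y+\e y'\mapsto y^{\otimes p}+\e y'^{\otimes p}$, for $y,y'\in M$ of weight $0$, induces a natural isomorphism
\[\tr(M;\overline L)_0\otimes\TT_L\simeq\Ht^*(X(M;L)).\]
\end{lemma}

\begin{proof}
The element $y^{\otimes p}$ is invariant. Its class in $\Ht^0$ is additive in $y$, as the mixed terms form a norm, and $\Ht^0$ is annihilated by $p$.
If $|b|+|y|=0$, then $(by)^{\otimes p}=\mu^{|b|}(yb)^{\otimes p}$. So the map is well defined.

The module $X(M\oplus M';L)$ is the sum of $X(M;L)$, $X(M';L)$ and an induced module. Hence both sides are additive in $M$, and we may assume that $M$ is free on one homogeneous generator $x$.
Choose a homogeneous basis of $B$.
Then $\tr(M;L)$ has an $L$-basis of elements $xb$, and $\tr(M^p;L)$ has an $L$-basis of elements $xb_1\otimes\cdots\otimes xb_p$.
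In weight $0$, the non-constant sequences span an induced module, and the constant ones are the fixed elements $(xb)^{\otimes p}$ with $|xb|=0$.
Since $k$ is perfect, the assertion follows.
\end{proof}

\begin{proposition}\label{filtration}
Let $M$ be narrow and $L=k$ or $k[\e]$.
Then the $\TT$-module $\Ht^*(X(M;L))$ has a finite filtration with quotients $\HH_i(M;L)_0\otimes\TT$, where $\HH_i$ is placed in a degree congruent to $i$ modulo $2$.
The filtration and these identifications are natural in $L$ and in weight-preserving chain maps of $\overline M$.
\end{proposition}

\begin{proof}
For any of the four rings $L$, filter $X(M;L)$ by homological degree.
The summands $M_{i_1}\otimes\cdots\otimes M_{i_p}$ with non-constant indices form induced modules.
On the others the Koszul sign is trivial, since $p$ is odd.
By Lemma \ref{diagonal} we get a spectral sequence whose $i$-th column is $\tr(M_i;\overline L)_0\otimes\TT_L$, coming from homological degree $pi$.

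By naturality with respect to brutal truncations, the differential $d$ from column $i$ to column $i-1$ depends only on the two-term complex $\partial:M_i\to M_{i-1}$.
For the complex $\id:M_i\to M_i$ the complex $X$ is acyclic. So in that case $d$ is a bijection $c$, natural in $M_i$.
The chain map $(\id,\partial)$ from the second complex to the first shows that $d=\partial c=c\partial$.
Therefore $d$ and $\partial$ have the same kernel and image, and the next page has columns $\HH_i(M;\overline L)_0\otimes\TT_L$.

If $L=\OO$ or $\OO[\e]$, then $\TT_L$ is concentrated in even degrees. So each remaining differential joins two columns whose distance is odd and at least three.
These vanish as $M$ is narrow.
The image of this page under reduction modulo $p$ generates the corresponding page for $\overline L$ as a $\TT$-module.
Hence the spectral sequence for $\overline L$ degenerates as well.
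\end{proof}

\begin{theorem}\label{frobenius}
Let $M$ be narrow of level $q$, and let $L=k$ or $k[\e]$.
\begin{itemize}
\item[(a)] $\dim_k\HH_*(M;L)\le\dim_k\HH_*(M^p;L)$.
\item[(b)] Assume that equality holds for both choices of $L$, and that $M^p$ is narrow of level $q'$. Then there are additive bijections
\[F:\HH_{2q+1}(M;L)\to\HH_{2q'+1}(M^p;L)\]
commuting with the maps induced by $\e:k\to k[\e]$.
\item[(c)] Let $M'$ satisfy the same assumptions, with the same $q$ and $q'$. Then $Fz_*=(z^{\otimes p})_*F$ for every homogeneous chain map $z:\overline M\to\overline{M'}$.
\end{itemize}
\end{theorem}

\begin{proof}
Shifting the weights of $M$, we may compare weight $w$ for $M$ with weight $pw$ for $M^p$ by taking $w=0$. Put $X=X(M;L)$.
By Proposition \ref{filtration}, each $\Ht^n(X)$ has dimension $\dim\HH_*(M;L)_0$.
The canonical truncations of $X$ give a second spectral sequence
\[\Ht^s(H_i(X))\Longrightarrow\Ht^{s-i}(X).\]
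For a $kC_p$-module $V$ we have $\dim\Ht^s(V)\le\dim V$, with equality only if the action is trivial.
Thus $\dim\Ht^n(X)\le\dim H_*(X)$. Summing over $w$ gives (a).

Under the assumption in (b), all weights of $\HH_*(M^p;L)$ are multiples of $p$, the action on $H_*(X)$ is trivial, and the second spectral sequence degenerates.
So $N:=\Ht^*(X)$ has a second natural filtration, with quotients $H_i(X)\otimes\TT$.
In both filtrations the quotients are free over $\F_p[v]/(v^2)$. Hence they induce filtrations of $N/vN$ with quotients
\[\HH_i(M;L)_0\otimes\F_p[u^{\pm1}]\quad\mbox{and}\quad H_i(X)\otimes\F_p[u^{\pm1}].\]
Each list has only one odd index.
So the degree $1$ part of $N/vN$ is identified with both $\HH_{2q+1}(M;L)_0$ and $H_{2q'+1}(X)$, and this defines $F$.
The maps induced by $\e$ and $z$ preserve both filtrations, which gives the remaining assertions.
\end{proof}

\subsection{Unipotent twists}
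Now we give $B$ the trivial grading. We need a lemma on complexes which are small compared to $p$.
For a cyclic group $\langle\beta\rangle$ of order $p$ and a bounded complex $V$ of $k\langle\beta\rangle$-modules, put
\[\rho_N(\beta,V):=\dim\tExt^0_{k\langle\beta\rangle}\big(k\langle\beta\rangle/(\beta-1)^{2N},V\big)\qquad(0<4N<p).\]

\begin{lemma}\label{small}
Let $V$ be a bounded complex of finite dimensional modules over $\langle\gamma\rangle\times\langle g\rangle\simeq C_p\times C_p$, with homology in three consecutive degrees.
Assume that, over $k\langle g\rangle$, it is quasi-isomorphic to a complex of total dimension at most $N$.
Then $\rho_N(\gamma g,V)=\rho_N(\gamma,V)$.
\end{lemma}

\begin{proof}
Let the polynomial ring $k[x,y]$ act by $x=\gamma-1$ and $y=g-1$, and put $\mathfrak m=(x,y)$. Then $\mathfrak m^NH_*(V)=0$.
Let $G\in\mathfrak m^{2N+1}$ annihilate $V$, and write $G=\sum_fc_ff$, where $f$ runs over the monomials of degree $N$ and $c_f\in\mathfrak m^{N+1}$.
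Given a cycle $\omega$, choose $w_f$ with $dw_f=f\omega$ and set
\[b_G[\omega]:=\Big[\sum_fc_fw_f\Big].\]
This does not depend on the $w_f$, since $\mathfrak m^N$ annihilates homology.
It does not depend on the $c_f$ either. Indeed, two choices differ by a combination of the linear syzygies of $\mathfrak m^N$ with coefficients in $\mathfrak m^N$, and each linear syzygy turns the $w_f$ into a cycle.
We obtain maps $b_G:H_i(V)\to H_{i+1}(V)$ which are $k[x,y]$-linear in $G$.

For $z\in\mathfrak m$ we have $b_{z^p}[\omega]=[z^{p-N}w]$, where $dw=z^N\omega$.
For $z=y$ this formula is invariant under quasi-isomorphisms over $k\langle g\rangle$, and gives zero on a complex annihilated by $y^N$. Thus $b_{y^p}=0$.
For $z=x+y+xy=\gamma g-1$ we have $z^p=x^p+y^p+x^py^p$, so $b_{z^p}=b_{x^p}$.

It is now enough to show that $\rho_N(1+z,V)$ is the dimension of the homology of $(H_*(V),b_{z^p})$, for $z=\gamma-1$ and $z=\gamma g-1$.
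The Tate Ext groups are computed by the double complex with columns $V$ and horizontal maps $z^{2N}$ and $z^{p-2N}$ in turn.
Let $s$ be either exponent, so $s\ge2N$ and $p-s\ge2N$.
Taking the homology of $V$ first, the first differential is zero.
The second sends $[\omega]$ to $\pm[z^{p-s}z^{s-N}w]=\pm b_{z^p}[\omega]$.
If $z^{p-N}w=dw'$, then the third sends $[\omega]$ to $\pm[z^sw']$. This is zero, because $z^Nw'$ is a cycle and $s-N\ge N$.
The later differentials vanish for degree reasons.
\end{proof}

\begin{proposition}\label{twist}
Let $g$ be an automorphism of $B$ with $\overline g^{\,p}=\id$, and let $M$ be a complex such that $\langle g\rangle\simeq C_p$ acts compatibly on $\overline M$.
Assume that $M$, $M_g$ and $M^p$ are narrow.
Assume also that $V:=\tr(M^p;k)$, with the diagonal action of $g$, is quasi-isomorphic over $k\langle g\rangle$ to a complex of total dimension at most $N<p/4$.
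Then $\dim\HH_*(M_g;k)=\dim\HH_*(M;k)$.
\end{proposition}

\begin{proof}
By Proposition \ref{filtration}, $\Ht^*(V)$ is free over $\Ht^*(k)$ of rank $r=\dim\HH_*(M;k)$.
A homogeneous basis gives a morphism from a sum of $r$ shifts of $k$ to $V$ in the stable category of $kC_p$.
It induces an isomorphism on Tate cohomology, so it is an isomorphism, as $k$ is the only simple module.
Hence $\rho_N(\gamma,V)=r$. In the same way $\rho_N(\gamma,X(M_g;k))=\dim\HH_*(M_g;k)$.
The map
\[y_1\otimes\cdots\otimes y_p\mapsto y_1\otimes gy_2\otimes\cdots\otimes g^{p-1}y_p\]
is an isomorphism $X(M_g;k)\to V$ which carries $\gamma$ to $\gamma g^{-1}$.
Apply Lemma \ref{small} to $g^{-1}$.
\end{proof}

\section{Derivations of 2-representation-finite algebras}

\subsection{Reduction modulo $p$}\label{reduction}
Fix finitely many automorphisms, derivations and gradings of $A$, and finitely many isomorphisms of bimodule complexes, including the one in Lemma \ref{period}.
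All of these, together with the quiver presentation of $A$, its minimal bimodule resolution and $\Xi$, are defined over a finitely generated subring $S\subset K$.
We may invert finitely many non-zero elements of $S$.
So we may assume that $S$ is smooth over $\Z$, and that any finite list of matrices over $S$ has the same ranks over all residue fields as over $K$.
For all but finitely many primes $p$, the ring $S$ has a finite residue field $k$ of characteristic $p$.
By smoothness $S\to k$ lifts to $S\to\OO$.

Base change gives an algebra $B$ and a complex $P$ as in Section \ref{powers}, with reductions $A_k$ and $\Theta_k$.
We arrange that the spaces $e_iH_r(\Theta_k^n)e_j$ have the same dimensions as in characteristic zero for $0\le n<a$.
By Lemma \ref{period} this then holds for all $n\ge0$. It has two consequences.
\begin{itemize}
\item $\dim H_*(\Theta_k^n)$ is bounded independently of $n$ and $p$.
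\item Proposition \ref{window} holds over $k$, since its proof uses only \eqref{support}, the vanishing of odd homology and the minimal resolution.
\end{itemize}
We always take $p\nmid a$. Since $a>m$, we have $p^j/h=p^jm/a\notin\Z$.
Therefore $P^{p^j}$ is narrow of level $\lfloor p^j/h\rfloor$ for all $j\ge0$.

\subsection{Nilpotent derivations}
The following result includes the exceptional case.

\begin{theorem}\label{nilpotent}
Every nilpotent derivation of $A$ which vanishes on $E$ is inner. The identity component of $\Out(A)$ is a torus.
\end{theorem}

\begin{proof}
Let $\eta$ be such a derivation, and suppose that it is not inner.
The complexes $\Hom_{A^e}(\Xi,A_{\exp(s\eta)})$ form a complex of free $K[s]$-modules of finite rank.
If its differentials had their generic ranks at $s=0$, then the cocycle $1\in\HH^0(A)$ would lift to $K[s]/(s^2)$, and $\eta$ would be inner.
So the cohomology is strictly larger at $s=0$ than at some integer $s$. For $g=\exp(s\eta)$, the isomorphism \eqref{duality} gives
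\begin{equation}\label{jump}
\dim\HH_*(A,\Theta_g)<\dim\HH_*(A,\Theta).
\end{equation}

Reduce modulo a large prime $p$, preserving both dimensions, and use the trivial grading.
Then $\overline g^{\,p}=\exp(ps\overline\eta)=\id$, and $g$ acts on $\overline P$ and $\Xi_k$.
The complexes $P$ and $P_g$ are narrow of level $0$ by \eqref{duality}, and $P^p$ is narrow of level $q=\lfloor p/h\rfloor$.
There is a $g$-equivariant quasi-isomorphism $\overline P^{\,p}\otimes_{A_k^e}\Xi_k\to\tr(P^p;k)$.
By Proposition \ref{window}(a), canonical truncation of $\overline P^{\,p}$ gives $g$-equivariant quasi-isomorphisms between the left hand side and
\[H_{2q}(\Theta_k^p)\otimes_{A_k^e}\Xi_k\,[2q].\]
The dimension of this complex is bounded by a number $N$ independent of $p$.
For $p>4N$, Proposition \ref{twist} contradicts \eqref{jump}.

The group $\Aut_E(A)$ maps onto a subgroup of finite index in $\Out(A)$.
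Each unipotent element of $\Aut_E(A)$ is the exponential of a nilpotent derivation vanishing on $E$, so it is inner.
Thus the identity component of $\Out(A)$ consists of semisimple elements, and is a torus.
\end{proof}

In particular the unipotent part of $\varphi$ is inner. From now on we choose $\varphi$ in Lemma \ref{period} to be semisimple.

\subsection{Gradings}
The \emph{Euler derivation} of a $\Z$-grading of $A$ is $\xi(b)=|b|b$.

\begin{theorem}\label{vanishing}
If $A$ is not exceptional, then $\HH^1(A)=0$.
\end{theorem}

\begin{proof}
Hochschild cohomology is a derived invariant \cite{R}. So if $h\in\Z$, we may assume by Corollary \ref{homogeneous} that $\Theta^h\simeq A_\psi[2]$.

Each class in $\HH^1(A)$ is represented by a derivation vanishing on $E$.
Its nilpotent part is inner by Theorem \ref{nilpotent}.
The eigenspaces of its semisimple part grade $A$ by a finitely generated, hence free, subgroup of $K$.
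So that part is a linear combination of Euler derivations of $\Z$-gradings with $|e_i|=0$.
Suppose that such an Euler derivation $\xi$ is not inner.
We reduce modulo a large prime $p$, to be specified below, so that $\xi$ remains non-inner. This grading provides the weights of Section \ref{powers}.

(i) We show that Theorem \ref{frobenius}(b) applies to every $P^{p^j}$.

We may assume that $S$ contains the eigenvalues of $\varphi$, and that these and their non-zero differences are units.
Then $\overline\varphi$ is semisimple, so its order $o$ is prime to $p$.
Choose $r\ge1$ with $p^r\equiv1\pmod{ao}$.
By Lemma \ref{period}, $\Theta_k^{p^{j+r}}$ is isomorphic to a shift of $\Theta_k^{p^j}$.
Hence the sequence $\dim\HH_*(P^{p^j};L)$ is periodic in $j$ for $L=k$ and $L=k[\e]$.
It is non-decreasing by Theorem \ref{frobenius}(a), so it is constant.

(ii) We produce a non-zero class for $P^p$.

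For a narrow complex $M$ of level $n$, the sequence $0\to k\xrightarrow{\e}k[\e]\to k\to0$ gives an exact sequence
\[\HH_{2n+2}(M;k)\xrightarrow{\delta}\HH_{2n+1}(M;k)\xrightarrow{\e}\HH_{2n+1}(M;k[\e]).\]
Let $\Ob(M)$ be the image of $\delta$.
For $M=P$, the isomorphism \eqref{duality} identifies $\delta$ with the map $\HH^0(A_k)\to\HH^1(A_k)$ defined by the self-extension of $A_k$ obtained by twisting $A_k[\e]$ with $1+\e\xi$.
Thus $\delta(1)=\pm[\xi]\neq0$.
By (i) and Theorem \ref{frobenius}(b),
\begin{equation}\label{nonzero}
\Ob(P^p)=F(\Ob(P))\neq0.
\end{equation}
Put $q=\lfloor p/h\rfloor$. In the last two steps we use Dirichlet's theorem to choose $p$ so that \eqref{nonzero} fails.

(iii) We treat the case $h\notin\Z$.

Write $h=a'/m'$ in lowest terms, so $a'>m'>1$. Choose $p$ with $pm'\equiv1\pmod{a'}$.
Then $p-qh=1/m'<1$. By Proposition \ref{window}(b) we have $\HH_{2q+2}(P^p;k)=0$, contradicting \eqref{nonzero}.

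(iv) We treat the case $h\in\Z$.

The surjection $(\Z/mh)^\times\to(\Z/h)^\times$ is injective only if $m=1$, or $m=2$ and $h$ is odd.
Since $A$ is not exceptional, we can choose $p$ with $p\equiv1\pmod h$ and $p\not\equiv1\pmod{mh}$.
Then $p=qh+1$ and $m\nmid q$. So
\[N:=\Theta_k^{p-1}[-2q]\simeq(A_k)_\chi,\qquad\chi:=\overline\psi^{\,q},\]
and $\chi$ permutes the $e_i$ non-trivially.

We claim that every bimodule map $A_k\to N$ has image in the radical.
Such a map is given by $z\in A_k$ with $bz=z\chi(b)$ for all $b$. Put $z_i=e_iz=z\chi(e_i)$.
For an arrow $\alpha:i\to j$ of $Q_C$ we have $\alpha z_j=z_i\chi(\alpha)$.
This element lies outside $J^2$ if and only if $z_i\notin J$, and also if and only if $z_j\notin J$.
So if one $z_i$ lies outside $J$, then all of them do, and $\chi$ fixes every $e_i$. The claim follows.

Since $N$ is invertible, every bimodule map $N^j\to N^{j+1}$ also has image in the radical.
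Taking $p$ larger than the Loewy length of $A$, any composite of $p$ such maps is zero.

Put $M'=P^p[-2q]$, which represents $N\otimes\Theta_k$.
As $\lfloor p^2/h\rfloor=qp+q$, the complexes $M'$ and $M'^p$ are narrow of levels $0$ and $q$, just as $P$ and $P^p$ are.
Let $z:A_k\to N$ be homogeneous, and let $\widetilde z:\overline P\to\overline{M'}$ be a homogeneous chain map representing $z\otimes\Theta_k$.
Changing one tensor factor at a time, we write $\widetilde z^{\,\otimes p}$ as a composite of $p$ morphisms.
After tensoring with $\Theta_k^{-p}$ these become maps $N^j\to N^{j+1}$.
Hence $\widetilde z^{\,\otimes p}$ is zero in the derived category.
By (i) and Theorem \ref{frobenius}(c), $\widetilde z_*$ vanishes on $\HH_1(P;k)$. Therefore
\[\delta(\widetilde z_*(1))=\widetilde z_*(\delta(1))=0.\]
By \eqref{duality} the elements $\widetilde z_*(1)$ span $\HH_2(M';k)\simeq\Hom_{A_k^e}(A_k,N)$.
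Thus $\Ob(M')=0$, contradicting \eqref{nonzero}.
\end{proof}

\begin{corollary}\label{fCY}
Assume that $A$ is not exceptional.
\begin{itemize}
\item[(a)] $\Out(A)$ is finite, and $A$ is fractionally Calabi-Yau.
\item[(b)] For any $\Z$-grading of $A$ with $|e_i|=0$, there are integers $x_i$ such that $e_iAe_j$ is concentrated in degree $x_i-x_j$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The Lie algebra of $\Out(A)$ is $\HH^1(A)=0$, so $\Out(A)$ is finite.
If $\varphi^r$ is inner, then Lemma \ref{period} gives $\nu^{ar}\simeq[2(a-m)r]$.

(b) The Euler derivation is $[x,-]$ for some $x$ commuting with $E$. Write $x\equiv\sum_ix_ie_i$ modulo $J$.
Then $e_i(J/J^2)e_j$ has degree $x_i-x_j$.
Since $Q_C$ is connected, we can make all $x_i$ integers by adding a constant.
The assertion follows because $A$ is generated by $E$ and homogeneous lifts of a basis of $J/J^2$.
\end{proof}

\section{Derived equivalence of truncated Jacobian algebras}
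We can now remove the hypotheses of Theorem \ref{HItheorem}.

\begin{theorem}\label{cuts}
Let $(Q,W)$ be a connected reduced selfinjective QP with a cut $C$ such that $\P(Q,W)_C$ is not exceptional.
This holds for every cut if the Nakayama permutation satisfies $\sigma^2\neq\id$.
\begin{itemize}
\item[(a)] $(Q,W)$ is fully compatible.
\item[(b)] The algebras $\P(Q,W)_{C'}$, for all cuts $C'$, are derived equivalent.
\item[(c)] If $(Q,W)$ has enough cuts, then they are related by iterated 2-APR tilting.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $C'$ be a cut. Then $w=g_{C'}-g_C$ is a grading in which $W$ has degree $0$, and it restricts to a grading of $A=\P(Q,W)_C$.
By Corollary \ref{fCY}(b), there are integers $x_i$ with $w(\alpha)=x_i-x_j$ for each arrow $\alpha:i\to j$ of $Q_C$.
Each arrow in $C$ lies on a cycle of $W$ whose other arrows belong to $Q_C$, so the same formula holds for it.
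Hence $w$ vanishes on all cyclic walks.

(b) Put $t'(\theta^ne_iA)=n+x_i$.
By Proposition \ref{U}(b), $\Hom(X,Y)$ has $g_{C'}$-degree $t'(Y)-t'(X)$.
So Proposition \ref{tilting} applies, with $\End(T)\simeq\P(Q,W)_{C'}$.

(c) This follows from (a) and Theorem \ref{HItheorem}.
\end{proof}

\begin{example}
The triangles $Q^{(s)}$ with $s\ge2$ in \cite[Section 9]{HI1} have Nakayama permutation of order three, and \cite{P} gives selfinjective QPs where the order is arbitrarily large.
Mutation along Nakayama orbits preserves $\sigma$ \cite[Theorem 4.2]{HI1}.
So Theorem \ref{cuts} applies to every QP with a cut obtained by such mutations from an example with $\sigma^2\neq\id$.
The mutations need not be planar, and the quivers $Q_C$ need not be acyclic.
\end{example}

The potential is in fact not needed to recover the derived category.

\begin{theorem}\label{ungraded}
Let $A$ and $A'$ be basic 2-representation-finite algebras, where $A$ is connected and not exceptional.
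If $\Pi_3(A)\simeq\Pi_3(A')$ as ungraded algebras, then $A$ and $A'$ are derived equivalent.
\end{theorem}

\begin{proof}
Identify both algebras with $\Lambda$ so that their chosen primitive idempotents agree.
The two preprojective gradings $g$ and $g'$ are one-parameter subgroups of $\Aut_E(\Lambda)$.
After conjugating $g'$, they lie in the same maximal torus and define a bigrading.
Then $g'-g$ restricts to a grading of $A$, for which we take integers $x_i$ as in Corollary \ref{fCY}(b).
Let $w$ be the grading of $\Lambda$ given by $g'-g-(x_i-x_j)$ on $e_i\Lambda e_j$. It vanishes on $A$, and we show that it vanishes on $\Lambda$.

Take a bigraded minimal projective resolution of $S_i$.
By Proposition \ref{structure}(c) for $A$ and for $A'$, the generator of $F^3\simeq e_i\Lambda$ has degree $1$ for both $g$ and $g'$. So its $w$-degree is $0$.
The components $\alpha$ of $F^3\to F^2$ form a bihomogeneous basis of the space of arrows ending at $i$.
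The generator of $F^2$ corresponding to $\alpha$ has $g$-degree $1-g(\alpha)$ and $w$-degree $-w(\alpha)$.
If $g(\alpha)=1$, this generator belongs to the minimal resolution of $S_i$ over $A$, so $w(\alpha)=0$.
If $g(\alpha)=0$, then $\alpha\in A$ and again $w(\alpha)=0$.

Thus $w=0$. As in the proof of Theorem \ref{cuts}(b), Proposition \ref{tilting} with $t'(\theta^ne_iA)=n+x_i$ gives a tilting object with endomorphism algebra $A'$.
\end{proof}

\section{Concluding remarks}\label{remarks}
The assumption that $A$ is not exceptional was used only to choose the prime in step (iv) of the proof of Theorem \ref{vanishing}.
For an exceptional algebra $h$ is an integer, and $p\equiv1\pmod h$ implies $p\equiv1\pmod{mh}$ for odd $p$. So neither (iii) nor (iv) is available.
Exceptional algebras exist: the tubular algebra of type $(2,2,2,2)$ in \cite[Section 5.1]{HI1} has $\sigma=\id$.
We know of none with an outer derivation.
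By Theorem \ref{nilpotent}, such an algebra would have a grading which is not of the form in Corollary \ref{fCY}(b).
Characteristic zero was used to obtain infinitely many primes, and to pass between derivations and automorphisms.
This leaves the following problems.

\begin{question}
\begin{itemize}
\item[(1)] Does $\HH^1(A)$ vanish also when $A$ is exceptional? If so, Theorems \ref{cuts} and \ref{ungraded} hold without exception.
\item[(2)] Is every connected reduced selfinjective QP over a field of positive characteristic fully compatible?
\end{itemize}
\end{question}

\end{document}
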